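# Exact Sparsity Bounds for Testing-Based Forward Model Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many covariates forward selection can admit in a sparse linear regression. Let $s_0$ be the sparsity and $\varphi$ a minimal sparse eigenvalue, and suppose each step achieves a fraction $c$ of the best available reduction in loss. Apart from an explicit approximation-error term, the number of selected covariates is at most
$$\frac{2s_0}{1-\sqrt{1-c\varphi}}.$$
The constant is best possible for every $\varphi\in(0,1)$ and $c\in(0,1]$. It replaces $80\varphi^{-4}c^{-3}+1$ in the analysis of Kozbur (2020). The paper also finds the exact noise level at which the deterministic sparsity bound breaks down, and gives a negative answer to Kozbur's question about Bonferroni critical values.

**Keywords:** model selection, forward regression, sparsity, sharp constants.

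## 1. Introduction

This paper studies the size of the models produced by Testing-Based Forward Model Selection (TBFMS). The procedure adds one covariate at a time, using hypothesis tests to decide which covariate enters and when to stop. Bounds on model size control prediction error, and they are an input to post-selection inference.

The closest earlier work is Kozbur (2020), whose sparsity bounds need no $\beta$-min condition, irrepresentability, or maximal eigenvalue. His Theorem 1 concerns Simple Forward Selection, which uses a fixed threshold in place of tests. It allows $80\varphi^{-4}s_0$ false selections, provided the threshold is at least $4\varphi^{-2}$ times the squared maximal correlation between covariates and disturbances. His Theorem 4 allows TBFMS $(80\varphi^{-4}c^{-3}+1)s_0$ selections.

Related bounds are known for orthogonal matching pursuit. Natarajan (1995) and Shalev-Shwartz, Srebro and Zhang (2010) bound greedy step counts with a factor logarithmic in the target accuracy. Zhang (2011) reaches the noise level in $4s_0\varphi^{-1}\log(20\varphi_{\max}/\varphi)$ steps, where $\varphi_{\max}$ is a maximal sparse eigenvalue. Livshitz and Temlyakov (2014) and Cohen, Dahmen and DeVore (2017) allow inexact greedy steps. Wang and Shim (2016) obtain exact recovery in $\lceil2.8s_0\rceil$ steps for nearly isometric designs. Somani et al. (2018) give upper and lower bounds that agree up to logarithmic factors. With a different algorithm, Axiotis and Sviridenko (2021) obtain a model size linear in a restricted condition number. Lin, Mirrokni and Woodruff (2026) show, under a complexity hypothesis, that no efficient algorithm improves that exponent.

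The present paper identifies the worst case itself. It is governed by
$$C(u)=\frac{2}{1-\sqrt{1-u}},\qquad 0<u\le1,$$
which satisfies $2/u\le C(u)\le4/u-1$. As a preliminary, Simple Forward Selection is shown to solve $\ell_0$-penalized least squares up to the factor $C(\varphi)$ in the penalty. The same argument gives the sparsity constant $C(c\varphi)$ for TBFMS, and explicit designs approach it at every fixed $\varphi<1$ and $c$. For example, at $\varphi=c=1/2$ the earlier constant is $10241$ and the exact one is $14.92\ldots$.

The proofs follow Kozbur in treating both algorithms in one Hilbert space. Like Zhang (2011), they compare the $\ell_1$ and $\ell_2$ norms of the coefficients not yet selected. The new ingredients are an average of past residuals, integrated over all threshold levels, and a block Toeplitz construction for the lower bounds.

## 2. Precursor: The Exact Constant for Simple Forward Selection

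### 2.1. Framework

The data $(x_i,y_i)\in\mathbb R^p\times\mathbb R$, $i\le n$, satisfy $y_i=x_i'\theta_0+\varepsilon_i$. The support $S_0$ of $\theta_0$ has $s_0$ elements. Write $\mathbb E_n$ for the sample average, and set
$$\ell(\theta)=\mathbb E_n[(y_i-x_i'\theta)^2],\qquad \ell(S)=\min_{\operatorname{supp}\theta\subseteq S}\ell(\theta),\qquad \Delta_j\ell(S)=\ell(S\cup\{j\})-\ell(S).$$
Let $G=\mathbb E_n[x_ix_i']$. The smallest and largest eigenvalues of its principal submatrices of order at most $k$ are $\varphi_{\min}(k)(G)$ and $\varphi_{\max}(k)(G)$. Whenever Algorithm 1 is used, $\mathbb E_n[x_{ij}^2]=1$ for all $j$.

**Algorithm 1** (*Simple Forward Selection*). Fix $t>0$ and start from $\hat S=\varnothing$. While $\max_j\{-\Delta_j\ell(\hat S)\}>t$, add a maximizer to $\hat S$. Return $\hat S$, its size $\hat s$, and a least squares estimate $\hat\theta$ supported on $\hat S$.

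### 2.2. Formal Analysis

The first result places no restriction on the disturbances.

**Theorem 1.** *Let $\theta\in\mathbb R^p$ have $s$ nonzero components, and let $\varphi\in(0,1]$ satisfy $\varphi\le\varphi_{\min}(\hat s+s)(G)$. Under Algorithm 1,*
$$\ell(\hat S)+t\hat s\le\ell(\theta)+C(\varphi)\,ts.$$

The second is the counterpart of Kozbur's sparsity bound.

**Theorem 2.** *Suppose that $m$ of the first $k\le\hat s$ selections of Algorithm 1 lie outside $S_0$. Let $\varphi\in(0,1]$ satisfy $\varphi\le\varphi_{\min}(m+s_0)(G)$, and suppose*
$$\rho:=\frac{\|\mathbb E_n[x_i\varepsilon_i]\|_\infty^2}{\varphi t}<1.$$
*Then*
$$k\le\frac{s_0}{1-\rho}\max\Big\{C(\varphi),\ \tfrac12\big(\sqrt{C(\varphi)}+\sqrt\rho\,\big)^2\Big\}.$$

The maximum equals $C(\varphi)$ whenever
$$\rho\le(\sqrt2-1)^2C(\varphi),\tag{1}$$
which is automatic if $\rho\le1/3$ or $\varphi\le1/2$. Kozbur's hypothesis is $\rho\le\varphi/4$. Under it, Theorem 2 gives $k\le C(\varphi)s_0/(1-\rho)\le4s_0/\varphi$.

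To state optimality, let $\mathsf R(\varphi,\rho)$ be the supremum of $\hat s/s_0$ over all data sets and thresholds with
$$s_0\ge1,\qquad\lambda_{\min}(G)\ge\varphi,\qquad\|\mathbb E_n[x_i\varepsilon_i]\|_\infty^2\le\rho\varphi t.$$

**Theorem 3.** *For every $\varphi\in(0,1)$:*

1. *$\mathsf R(\varphi,0)=C(\varphi)$.*
2. *If $\varphi<\rho<1$, then $\mathsf R(\varphi,\rho)\ge C(\varphi)/(1-\rho)$, with equality under (1).*
3. *If $\rho\ge1$, then $\mathsf R(\varphi,\rho)=\infty$.*

The examples involve no ties. Those for the first statement have $\varepsilon=0$, so the constant in Theorem 1 is also exact. By the third statement, the condition $\rho<1$ cannot be weakened. Note that $C(\varphi)\to2$ as $\varphi\uparrow1$. No lower eigenvalue bound short of exact orthogonality prevents half of the selections from being false.

## 3. Testing-Based Forward Model Selection

### 3.1. Framework

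Now let the data be random. Put $\mathscr E(\theta)=\mathrm E[\ell(\theta)]$, and define $\mathscr E(S)$ and $\Delta_j\mathscr E(S)$ as for $\ell$. For $j\notin S$, let $T_{jS}\in\{0,1\}$ be a test of $\Delta_j\mathscr E(S)=0$, with statistic $W_{jS}$.

**Algorithm 2** (*TBFMS*). Start from $\hat S=\varnothing$. While some $j\notin\hat S$ has $T_{j\hat S}=1$, add one such $j$ with the largest $W_{j\hat S}$. Return $\hat S$, $\hat s$ and $\hat\theta$ as before.

### 3.2. Formal Analysis

The first condition is Kozbur's Condition 2, with its three events combined.

**Condition 1** (*Hypothesis Tests*). There are an integer $K$ and constants $0<c'_{\rm test}\le c_{\rm test}$ and $0<c''_{\rm test}\le1$ such that, with probability at least $1-\alpha-\delta_{\rm test}$, the following hold for all $|S|\le K$ and $j,k\notin S$.

1. If $-\Delta_j\mathscr E(S)\ge c_{\rm test}$, then $T_{jS}=1$.
2. If $T_{jS}=1$, then $-\Delta_j\mathscr E(S)>c'_{\rm test}$.
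3. If $T_{jS}=1$ and $W_{jS}\ge W_{kS}$, then $-\Delta_j\mathscr E(S)\ge-c''_{\rm test}\Delta_k\mathscr E(S)$.

**Condition 2** (*Regularity*). For all $j$, $\mathrm E\,\mathbb E_n[x_{ij}^2]=1$. There is a decomposition $\varepsilon_i=\varepsilon_i^{\rm o}+\varepsilon_i^{\rm a}$ into square integrable terms with $\mathrm E\,\mathbb E_n[x_i\varepsilon_i^{\rm o}]=0$. Write $e_{\rm a}^2=\mathrm E\,\mathbb E_n[(\varepsilon_i^{\rm a})^2]$.

The tests have a *common critical value* if $T_{jS}=1$ and $W_{kS}>W_{jS}$ together imply $T_{kS}=1$. In that case put $c=c''_{\rm test}$. Otherwise put $c=\min\{c''_{\rm test},\,c'_{\rm test}/c_{\rm test}\}$.

**Theorem 4.** *Assume Conditions 1 and 2, with $\varphi=\varphi_{\min}(K)(\mathrm E[G])>0$. Let*
$$\bar s=C(c\varphi)\,s_0+e_{\rm a}^2/c'_{\rm test},$$
*and suppose $\bar s+s_0+1\le K$. With probability at least $1-\alpha-\delta_{\rm test}$, Algorithm 2 satisfies*
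$$\hat s\le\bar s,\qquad\mathscr E(\hat S)-\mathscr E(S_0)\le s_0c_{\rm test}/\varphi,$$
*and, provided the sample eigenvalue in the denominator is positive,*
$$\mathbb E_n[(x_i'\hat\theta-x_i'\theta_0)^2]\le\frac{\hat s\,\|\mathbb E_n[x_i\varepsilon_i]\|_\infty^2}{\varphi_{\min}(\hat s)(G)}+\frac{\varphi_{\max}(s_0)(G)}{\varphi}\Big(\sqrt{s_0c_{\rm test}/\varphi}+e_{\rm a}\Big)^2.$$

For a common critical value and $s_0\ge1$, Kozbur's Condition 3 implies the requirement on $K$. Both coefficients in $\bar s$ are optimal, and they are optimal simultaneously.

**Theorem 5.** *Let $\varphi\in(0,1)$, $c\in(0,1]$, $\zeta>0$, and let $m\ge0$ be an integer. There are data and tests with a common critical value that satisfy Conditions 1 and 2, with probability one and for every $K$, such that $s_0\ge1$, $c''_{\rm test}=c$, and*
$$\lambda_{\min}(\mathrm E[G])\ge\varphi,\qquad e_{\rm a}^2/c'_{\rm test}\le m+\zeta,\qquad\hat s\ge(C(c\varphi)-\zeta)s_0+m.$$

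Without a common critical value, $c''_{\rm test}$ alone cannot control $\hat s$. To see this, take nonrandom orthonormal vectors $h_j$, let the outcome and the first covariate equal $h_1$, and let covariate $j\ge2$ be the normalization of $h_j+p^{-1/2}h_1$. Then $s_0=1$ and $\lambda_{\min}(G)\ge1/8$. Set $W_{jS}=-\Delta_j\mathscr E(S)$, and reject exactly when $j\ne1$ and $W_{jS}>0$. Condition 1 holds with $c_{\rm test}=2$, $c''_{\rm test}=1$ and small $c'_{\rm test}$, yet $\hat s=p-1$.

## 4. Examples and Extensions

### 4.1. Thresholds That Do Not Depend on the Design

With Gaussian disturbances, the threshold can be chosen without knowing $\varphi$.

**Corollary 1.** *Fix $\varphi\in(0,1]$, $A>1$ and $M>C(\varphi)A/(A-1)$. Let $s_0\ge1$ and $k=\lceil Ms_0\rceil$, and let the design be nonrandom with $\varphi_{\min}(k+s_0)(G)\ge\varphi$. Suppose the $\varepsilon_i$ are independent centered Gaussians with variances at most $\sigma^2$. Then Algorithm 1 with $t=2A\sigma^2\log p/n$ has $\mathrm P(\hat s\ge k)\to0$ as $p\to\infty$.*

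### 4.2. Bonferroni Critical Values

Let $W_{jS}$ be the absolute $t$-statistic of covariate $j$ in the regression on $S\cup\{j\}$, with the standard error of White (1980). Let $t_\alpha=\Phi^{-1}(1-\alpha/p)$, where $\alpha\to0$ and $n\alpha\to\infty$. Using inflated versions of $t_\alpha$, Kozbur's Theorem 5 gives $\hat s=O(s_0)$ and squared prediction error $O(s_0\log(p/\alpha)/n)$. His Section 4.2 leaves open whether the rule
$$T_{jS}=1\iff W_{jS}\ge t_\alpha\tag{2}$$
attains the same rates under the same assumptions.

Those assumptions are his Condition 4. For bounded nonrandom covariates and independent standard normal disturbances, they require a sequence $K_n$ with $s_0=o(K_n)$ and $K_n^4\log^3p=o(n)$, such that the following are $O(1)$ with probability tending to one:

- $\varphi_{\min}(K_n)(G)^{-1}$, $\varphi_{\max}(K_n)(G)$ and $\varphi_{\min}(K_n)(\mathbb E_n[\varepsilon_i^2x_ix_i'])^{-1}$;
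- the largest $\ell_1$ norm of the coefficients from regressing one covariate on fewer than $K_n$ others.

**Theorem 6.** *There is a sequence of models satisfying these assumptions, with $s_0=1$, $p=n/2$ and $\alpha=1/\log n$, for which Algorithm 2 with the tests (2) satisfies*
$$\hat s\ge\frac{\lfloor\sqrt{\log n}\rfloor}{10},\qquad\mathbb E_n[(x_i'\hat\theta-x_i'\theta_0)^2]\ge\frac{(\log n)^{3/2}}{10n}$$
*with probability tending to one. Both rates therefore fail.*

## 5. Conclusion

The worst-case sparsity constant of TBFMS is $C(c\varphi)$, and the critical threshold for Simple Forward Selection is $\|\mathbb E_n[x_i\varepsilon_i]\|_\infty^2/\varphi$. The constants are exact as suprema over $s_0$. The value of $\mathsf R(\varphi,\rho)$ is bounded here, but not determined, when $0<\rho\le\varphi$, or when $\rho<1$ and (1) fails.

## Appendix A. Proofs

### A.1. An Inequality for Greedy Paths

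In this appendix $x_j$ denotes the $j$th covariate, viewed as a unit vector in a real Hilbert space that also contains $y$ and $\varepsilon$. The inner product is $\mathbb E_n[a_ib_i]$ for Algorithm 1 and $\mathrm E\,\mathbb E_n[a_ib_i]$ for Theorem 4. Write $X\theta=\sum_j\theta_jx_j$, and let $Q_S$ project onto the orthogonal complement of $\{x_j:j\in S\}$. Define
$$L(\theta)=\|y-X\theta\|^2,\qquad L(S)=\|Q_Sy\|^2,\qquad\Gamma(S)=\max_j\langle x_j,Q_Sy\rangle^2.$$
The *gain* of $j$ at $S$ is, with $0/0=0$,
$$L(S)-L(S\cup\{j\})=\frac{\langle x_j,Q_Sy\rangle^2}{\|Q_Sx_j\|^2}\ge\langle x_j,Q_Sy\rangle^2.$$

Consider a path $j_1,\dots,j_k$, and put $A_i=\{j_1,\dots,j_i\}$. Call it *$c$-greedy* if the gain of $j_i$ at $A_{i-1}$ is at least $c\,\Gamma(A_{i-1})$ for each $i$. This holds if each step achieves a fraction $c$ of the best gain. It also holds for orthogonal matching pursuit, with $c=1$.

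Fix $\theta$ with support $S$ of size $s$. Assume $\|X\beta\|^2\ge\varphi\|\beta\|_2^2$ for all $\beta$ supported on $A_k\cup S$, where $\varphi\in(0,1]$. Set
$$\tau=\sqrt{1-c\varphi},\qquad q=\frac{1+\tau}2,\qquad C=C(c\varphi)=\frac2{1-\tau}.$$

**Lemma 1.** *Suppose the path is $c$-greedy, $\lambda>0$, and $k$ is the first index with $c\,\Gamma(A_k)\le\lambda$. Then, with $t'=q\lambda$,*
$$L(A_k)+t'k\le L(\theta)+Ct's-\sum_{j\in S\setminus A_k}\big(\sqrt{Ct'}-\sqrt\varphi\,|\theta_j|\big)^2.\tag{3}$$

*Proof.* By decreasing $\varphi$ and passing to the limit, assume $\tau>0$. Rescale $y$ and $\theta$ so that $\lambda=1$. Put
$$\nu=1+\frac1\tau,\qquad\omega=\frac{\nu-2}2=\frac{1-\tau}{2\tau},\qquad\gamma=\frac{1+\tau}{\sqrt c}.$$
These satisfy
$$\frac{\gamma^2}\varphi=qC=1+\frac1\omega,\qquad\frac\omega{\nu-1}=1-q.\tag{4}$$

*Step 1: residuals indexed by level.* Let $r_*=Q_{A_k}y$ and $d_i=Q_{A_{i-1}}y-Q_{A_i}y$. These vectors are mutually orthogonal. Let $b_i=\min_{l<i}(c\,\Gamma(A_l))^{1/2}$. The $b_i$ are nonincreasing, and $1<b_i\le\|d_i\|$. In particular, $d_1,\dots,d_i$ is a basis of $\operatorname{span}\{x_j:j\in A_i\}$.

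For $v\ge1$, the set $A(v)=\{j_i:b_i>v\}$ is the first model on the path with $c\,\Gamma\le v^2$. Its residual satisfies
$$r(v)=r_*+\sum_{b_i\le v}d_i,\qquad\max_j|\langle x_j,r(v)\rangle|\le v/\sqrt c.$$
Average the earlier residuals:
$$\bar r(v)=\int_v^\infty r(w)\,\nu v^\nu w^{-\nu-1}\,dw=r(v)+f(v),\qquad f(v)=\sum_{b_i>v}(v/b_i)^\nu d_i.$$
Since $x_{j_i}\perp r(w)$ for $w<b_i$, and $\nu/(\nu-1)=1+\tau$, integration gives
$$|\langle x_{j_i},f(v)\rangle|=|\langle x_{j_i},\bar r(v)\rangle|\le\gamma b_i(v/b_i)^\nu\qquad(b_i>v).\tag{5}$$
Likewise $|\langle x_j,\bar r(1)\rangle|\le\gamma$ for every $j$.

Let $\mu=X\theta$, and define
$$\Lambda_i=\langle\mu,d_i\rangle-\gamma b_i|\theta_{j_i}|,\qquad\Lambda_*=\langle\mu,r_*\rangle-\gamma\sum_{j\notin A_k}|\theta_j|.$$
Applying these bounds to $\langle\mu,\bar r(1)\rangle=\sum_j\theta_j\langle x_j,\bar r(1)\rangle$ yields
$$0\ge\Lambda_*+\sum_ib_i^{-\nu}\Lambda_i.\tag{6}$$

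*Step 2: the eigenvalue condition.* Fix $v\ge1$, and put $F=\omega f(v)$ and $g_j=\langle x_j,F\rangle$. Write $Q_{A(v)}\mu-F=X\beta$, where $\beta_j=\theta_j$ outside $A(v)$. Taking the inner product of $\mu-X\beta$ with $F$ gives
$$\sum_{j\in A(v)}(\theta_j-\beta_j)g_j=\langle\mu,F\rangle+\|F\|^2.$$
Also, $\|Q_{A(v)}\mu\|^2+\|F\|^2\ge\varphi\|\beta\|_2^2$ and $\varphi\beta_j^2\ge-2\beta_jg_j-g_j^2/\varphi$. Together these imply
$$\|Q_{A(v)}\mu\|^2\ge\varphi\sum_{j\notin A(v)}\theta_j^2+2\langle\mu,F\rangle+\|F\|^2-\sum_{j\in A(v)}\big(2\theta_jg_j+g_j^2/\varphi\big).$$
By (4), (5) and $\|d_i\|\ge b_i$,
$$\|Q_{A(v)}\mu\|^2\ge\varphi\sum_{j\notin A(v)}\theta_j^2+\omega\sum_{b_i>v}\Big[2(v/b_i)^\nu\Lambda_i-b_i^2(v/b_i)^{2\nu}\Big].\tag{7}$$

*Step 3: integration over levels.* For $b>1$,
$$\omega\int_1^b(v/b)^\nu\,\frac{2\,dv}{v^3}=b^{-2}-b^{-\nu},\qquad\omega b^2\int_1^b(v/b)^{2\nu}\,\frac{2\,dv}{v^3}\le\frac\omega{\nu-1}=1-q.$$
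Let $\mu_i$ be the projection of $\mu$ onto $d_i$, and let $\mu_*=Q_{A_k}\mu$. Integrate (7) against $2v^{-3}dv$ on $[1,\infty)$ and add twice (6). The terms in $b_i^{-\nu}$ cancel, leaving
$$\|\mu_*\|^2+\sum_i\frac{\|\mu_i\|^2}{b_i^2}\ge\varphi\sum_{j\notin A_k}\theta_j^2+2\Lambda_*+\sum_i\frac{\varphi\theta_{j_i}^2+2\Lambda_i}{b_i^2}-(1-q)k.$$
Now use $2\langle\mu,d_i\rangle-\|\mu_i\|^2=\|d_i\|^2-\|d_i-\mu_i\|^2$, the same identity for $r_*$ and $\mu_*$, and
$$\|r_*-\mu_*\|^2+\sum_i\|d_i-\mu_i\|^2=L(\theta).$$
Because $1<b_i\le\|d_i\|$, it follows that
$$L(A_k)+qk\le L(\theta)+\sum_{j\in S}(2\gamma u_j-\varphi u_j^2),$$
where $u_{j_i}=|\theta_{j_i}|/b_i$ and $u_j=|\theta_j|$ for $j\notin A_k$. By (4), each summand equals $qC-(\sqrt{qC}-\sqrt\varphi\,u_j)^2$. This proves (3). ∎

**Lemma 2.** *If the path is $c$-greedy and all its gains are at least $t>0$, then (3) holds for some $t'\ge t$. If also $c\,\Gamma(A_k)\le t$, it holds with $t'=t$.*

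*Proof.* Let $\lambda_0=\min_{0\le i\le k}c\,\Gamma(A_i)$, $\lambda=\max\{\lambda_0,t/q\}$ and $t'=q\lambda$. Lemma 1 gives (3) at the first index where $c\,\Gamma\le\lambda$. Every later gain is at least $\max\{\lambda_0,t\}\ge t'$. Later steps therefore do not increase the left side of (3), and they do not decrease its right side. ∎

### A.2. Proofs of Theorems 1, 2 and 4 and Corollary 1

**Theorem 1** is Lemma 2 with $c=1$, applied to the complete path.

**Theorem 2.** Let $\Delta$ be the least squares estimate on $A_k$ minus $\theta_0$, and take $t'\ge t$ from Lemma 2. Then
$$L(\theta_0)-L(A_k)=2\langle\varepsilon,X\Delta\rangle-\|X\Delta\|^2\le\sum_j\big(2\sqrt{\rho\varphi t'}\,|\Delta_j|-\varphi\Delta_j^2\big).$$
Each $j\in A_k$ contributes at most $\rho t'$. Outside $A_k$, $\Delta_j=-\theta_{0j}$. With $v_j=\sqrt{\varphi/t'}\,|\theta_{0j}|$, inequality (3) gives
$$(1-\rho)k\le C|S_0\cap A_k|+\sum_{j\in S_0\setminus A_k}\big[2(\sqrt C+\sqrt\rho)v_j-2v_j^2\big].$$
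Each bracket is at most $(\sqrt C+\sqrt\rho)^2/2$. ∎

**Theorem 4.** Work on the event in Condition 1, at models of size at most $K$. The selected covariate has gain above $c'_{\rm test}$. Competitors with no larger statistic are covered by part 3 of the condition. A competitor with a larger statistic was not rejected. This is impossible with a common critical value, and otherwise its gain is below $c_{\rm test}$. Hence the path is $c$-greedy.

If $\hat s>\bar s$, apply Lemma 2 to the first $k=\lfloor\bar s\rfloor+1$ steps, noting that $k+s_0\le K$ and $k>Cs_0$. Since $\varepsilon^{\rm o}$ is orthogonal to the covariates,
$$c'_{\rm test}(k-Cs_0)\le L(\theta_0)-L(A_k)\le\sup_\Delta\big\{2\langle\varepsilon^{\rm a},X\Delta\rangle-\|X\Delta\|^2\big\}\le e_{\rm a}^2.$$
This contradicts $k>\bar s$.

The bound on $\mathscr E(\hat S)$ uses the argument of Das and Kempe (2011). Let $r=Q_{\hat S}y$ and $g=(s_0c_{\rm test}/\varphi)^{1/2}$. At termination $\Gamma(\hat S)\le c_{\rm test}$. So, for $\beta$ supported on $\hat S\cup S_0$,
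$$\langle r,X\beta\rangle\le(s_0c_{\rm test})^{1/2}\|\beta\|_2\le g\|X\beta\|.$$
Taking $X\beta$ to be the projection of $r$ onto these covariates gives $L(\hat S)-L(\hat S\cup S_0)\le g^2$, and hence the second bound.

Next take $X\beta=Q_{\hat S}X\theta_0$. Then $\|X\beta\|^2=\langle r-\varepsilon^{\rm a},X\beta\rangle$, so $\|X\beta\|\le g+e_{\rm a}$. Thus $\sum_{j\notin\hat S}\theta_{0j}^2\le(g+e_{\rm a})^2/\varphi$. In the sample, $X\hat\theta-X\theta_0$ has two orthogonal components: the fitted value of $\varepsilon$ on $\hat S$, and minus the residual of $\sum_{j\notin\hat S}\theta_{0j}x_j$ on $\hat S$. Their squared norms are at most the two terms of the third bound. ∎

**Corollary 1.** If $\hat s\ge k$, Lemma 2 shows that the projection of $\varepsilon$ onto the covariates in $A_k\cup S_0$ has squared norm at least $tk(1-C/M)$. For each of the at most $p^k$ possible sets, this squared norm times $n/\sigma^2$ is stochastically dominated by $\chi^2_{2k}$. Choose $g\in(0,1)$ with $gA(1-C/M)>1$. Chernoff's bound gives
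$$\mathrm P(\hat s\ge k)\le\big[(1-g)^{-1}p^{1-gA(1-C/M)}\big]^k\to0.\qquad∎$$

### A.3. Extremal Designs

The constructions use the Euclidean inner product on $\mathbb R^p$. Multiplying all vectors by $\sqrt p$ turns them into data sets with $n=p$.

**Lemma 3.** *Let $\varphi\in(0,1)$, $c\in(0,1]$ and $\zeta>0$. There are a square matrix $X$ with unit columns and a vector $y=X\theta_0$ with*
$$\lambda_{\min}(X'X)\ge\varphi-\zeta,\qquad1\le s_0\le\big(C(c\varphi)^{-1}+\zeta\big)p.$$
*At each model $\{1,\dots,k\}$, $0\le k<p$, the gain of $k+1$ is positive and strictly exceeds $c$ times the gain of any other covariate.*

*Proof.* The covariates come in $B$ blocks of size $N$. A small $\delta$ is chosen first, then a large $B$, then a large $N$.

*Step 1: a matrix function.* For $i=1,2,3$, let
$$P_i(z)=\frac{\delta^iz}{1-(1-\delta^i)z},\qquad H_i(z)=1-P_i(z)=\frac{1-z}{1-(1-\delta^i)z}.$$
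On the unit circle, $|1-(1-h)z|^2=h^2+(1-h)|1-z|^2$. Hence, uniformly there,
$$|H_i|\le\frac{|1-z|}{\delta^i},\qquad|P_i|\le\frac{2\delta^i}{|1-z|},\qquad|H_i|^2+|P_i|^2=1+O(\delta),\qquad\operatorname{Re}(H_i\overline{P_i})=O(\delta).\tag{8}$$
Put $F_\kappa=H_1+\kappa P_1$. Partial fractions give
$$\frac1{(1-z)F_\kappa(z)}=\sum_{l\ge0}\psi_lz^l,\qquad\psi_l=\kappa^{-1}+(1-\kappa^{-1})(1-\kappa\delta)^l.\tag{9}$$
Take $\kappa=\sqrt c+\delta$. Then $0<\psi_l\le c^{-1/2}$, with strict inequality for $l\ge1$. With $\tau=\sqrt{1-c\varphi}$, define
$$\Psi=\begin{pmatrix}F_\kappa H_3&0\\ \varphi^{-1/2}P_2(\tau H_3+P_3)&H_2\end{pmatrix}.$$
Then $\Psi(0)=I$. Moreover, as $\delta\to0$,
$$\max_{|z|=1}\|\Psi(z)\|^2\le\varphi^{-1}+o(1).\tag{10}$$
Indeed, if $|1-z|\ge\delta^{3/2}$, then (8) gives $\Psi=\operatorname{diag}(F_\kappa,1)+o(1)$ and $|F_\kappa|\le1+o(1)$. Otherwise $F_\kappa=\sqrt c+o(1)$. In that case, for a unit vector $h\in\mathbb C^2$, Cauchy–Schwarz in the second row gives
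$$\|\Psi h\|^2\le\big(c|H_3|^2+\varphi^{-1}|\tau H_3+P_3|^2\big)|h_1|^2+|h_2|^2+o(1).$$
The coefficient of $|h_1|^2$ is $\varphi^{-1}+o(1)$, by (8) and $c\varphi+\tau^2=1$. This proves (10).

Let $\lambda=1-\delta^3$. As $\delta\to0$, $H_1(\lambda)$ and $H_2(\lambda)$ tend to $0$, while $H_3(\lambda)\to1/2$. So the first column $(u,w)'$ of $\Psi(\lambda)$ tends to $\frac12(\sqrt c,(1+\tau)/\sqrt\varphi)'$, and
$$\frac{u^2}{u^2+w^2}\to\frac{c\varphi}{c\varphi+(1+\tau)^2}=\frac1{C(c\varphi)}.$$
Fix a rational $\pi<1$ with $0<\pi-C(c\varphi)^{-1}<\zeta/2$. Take $\delta$ so small that $w\ne0$ and this ratio is below $\pi$.

*Step 2: the design.* For a power series $\Psi=\sum_l\Psi_lz^l$, let $\mathsf T_B(\Psi)$ be the block upper triangular matrix with $(b,b')$ block $\Psi_{b'-b}$, $1\le b\le b'\le B$. By Parseval's identity, its norm is at most $\max_{|z|=1}\|\Psi(z)\|$. Put $D=\mathsf T_B(\Psi)$ and $R=D^{-1}=\mathsf T_B(\Psi^{-1})$.

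Let $\bar y\in\mathbb R^{2B}$ have blocks $(\lambda^b,0)'$. The $b$th block of $D\bar y$ is
$$(u_b,w_b)'=\lambda^b\sum_{l=0}^{B-b}\lambda^l\Psi_l\,(1,0)'.$$
Thus $w_b\ne0$ and $u_b^2/(u_b^2+w_b^2)\le\pi$ for all but at most $B_0$ blocks, where $B_0$ does not depend on $B$.

Choose $N_0$ with $N_0$ and $\pi N_0$ even integers. For each nonexceptional block, there is a vector $\vartheta_b\in\mathbb R^{N_0}$ with mean $u_b$, mean square $u_b^2+w_b^2$, and at most $\pi N_0$ nonzero entries. It takes each of the values
$$\frac{u_b}\pi\pm\Big(\frac{u_b^2+w_b^2}\pi-\frac{u_b^2}{\pi^2}\Big)^{1/2}$$
on $\pi N_0/2$ coordinates. Put $\chi_b=(\vartheta_b-u_b\mathbf1)/w_b$. For exceptional blocks, let $\chi_b$ alternate between $1$ and $-1$. Extend each $\chi_b$ periodically to length $N$, an even multiple of $N_0$. It has mean zero and mean square one. Its entries and partial sums are bounded independently of $N$.

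Define an isometry $J:\mathbb R^{2B}\to\mathbb R^{BN}$ by giving $Jh$ the blocks $N^{-1/2}(h_{b1}\mathbf1+h_{b2}\chi_b)$. Set
$$X=I+J(R-I)J',\qquad y=\sqrt N\,J\bar y,\qquad\theta_0=\sqrt N\,JD\bar y.$$
Then $y=X\theta_0$, and $y$ equals $\lambda^b$ throughout block $b$. Also $s_0\le(\pi B+B_0)N$, which gives the sparsity claim for large $B$.

The matrix $X$ acts as $R$ on the range of $J$ and as the identity on its complement. So (10) gives $\lambda_{\min}(X'X)\ge\varphi-\zeta/2$ for small $\delta$. Finally, $X$ is block upper triangular with identity diagonal blocks, and its other entries are $O(1/N)$. Its columns therefore have norm $1+O(1/N)$.

*Step 3: the gains.* At the model $S=\{1,\dots,k\}$, the projection $Q_S$ sets the first $k$ coordinates to zero. Suppose $k+1$ lies in block $b$, and a fraction $f\in(0,1]$ of that block is unselected. For each unselected $j$ in that block, $Q_Sx_j$ is a coordinate vector, so its gain is $\lambda^{2b}$.

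Now let $j$ lie in block $b+l$ with $l\ge1$. Then $\|Q_Sx_j\|\ge1$. The vector $N^{-1/2}J'Q_Sy$ equals $\lambda^b(f,O(1/N))'$ in block $b$ and agrees with $\bar y$ in later blocks. The first row of $\Psi^{-1}$ is $(\sum_i\sigma_iz^i,\,0)$, where $\sum_i\sigma_iz^i=1/(F_\kappa H_3)$. Since $H_3=(1-z)/(1-\lambda z)$, equation (9) gives $\psi_l=\sum_{i=0}^l\lambda^i\sigma_{l-i}$. Therefore
$$\begin{aligned}\langle x_j,Q_Sy\rangle&=f\lambda^b\sigma_l+\sum_{i=1}^l\lambda^{b+i}\sigma_{l-i}+O(1/N)\\&=\lambda^b\big[f\psi_l+(1-f)\lambda\psi_{l-1}\big]+O(1/N).\end{aligned}\tag{11}$$
The bracket is positive and at most $\max_{1\le l<B}\max\{\psi_l,\lambda\psi_{l-1}\}<c^{-1/2}$. For large $N$, the gain of $j$ is thus strictly below $\lambda^{2b}/c$.

To remove ties, multiply $X$ and $y$ on the left by a diagonal matrix with strictly decreasing entries close to one. Gains within the current block become strictly decreasing, and the other strict inequalities persist. Then normalize the columns and rescale $\theta_0$. Normalization changes no gain and no support. The two operations change $\lambda_{\min}(X'X)$ by an arbitrarily small amount. ∎

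### A.4. Proofs of Theorems 3 and 5

Since $C$ is continuous, applying Lemma 3 with a slightly larger $\varphi$ gives $\lambda_{\min}(X'X)\ge\varphi$ and $p\ge(C(c\varphi)-\zeta)s_0$.

**First statement of Theorem 3.** Take $c=1$ and $t$ below all gains on the path. Algorithm 1 selects all $p$ covariates. The matching upper bound is Theorem 2. ∎

**Theorem 5.** Regard the same design, for the given $c$, as nonrandom data. Let $g>0$ be smaller than every positive gain at every model. Append $m$ orthonormal covariates that are orthogonal to the others, and let $\varepsilon=\varepsilon^{\rm a}$ be $\sqrt g$ times their sum.

Let $W_{jS}$ be the gain, except that it is divided by $c$ when $S=\{1,\dots,j-1\}$. Reject when $W_{jS}>0$. Condition 1 holds with $c_{\rm test}=g$, $c''_{\rm test}=c$, and any $c'_{\rm test}\in(0,g)$. Algorithm 2 selects all $p+m$ covariates, and $e_{\rm a}^2=mg$. Take $c'_{\rm test}$ close to $g$. ∎

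**Remaining statements of Theorem 3.** Let $\varphi<\rho<1$ and $c=1$. The construction of Lemma 3 is enlarged before ties are removed. Put
$$\kappa_*=\sqrt{\rho/\varphi}>1,\qquad\eta=\sqrt{\rho\varphi},\qquad B_*=\lfloor B\rho/(1-\rho)\rfloor.$$
Let $D_1=\mathsf T_B(H_1)$, $D_2=\mathsf T_{B_*}(F_{\kappa_*})$ and $v=\eta^{-1}\mathbf1-D_2'\mathbf1$. Define the unit upper triangular matrices
$$D_*=\begin{pmatrix}D_1&B^{-1}\mathbf1v'\\0&D_2\end{pmatrix},\qquad R_*=D_*^{-1}.$$

The entries of $D_1'\mathbf1$ and $D_2'\mathbf1$ are partial sums of Taylor coefficients. They converge geometrically to $H_1(1)=0$ and $F_{\kappa_*}(1)=\kappa_*$. Hence, as $B\to\infty$,
$$\|D_1'\mathbf1\|=O(1),\qquad\frac{\|v\|^2}B\to\frac\rho{1-\rho}(\eta^{-1}-\kappa_*)^2=\frac{1-\rho}\varphi.$$
By (8), $\|D_1\|^2\le1+O(\delta)$ and $\|D_2\|^2\le\rho/\varphi+O(\delta)$. For a unit vector $h=(h_1,h_2)$,
$$\|D_*h\|^2=\|D_1h_1\|^2+B^{-1}(v'h_2)^2+\|D_2h_2\|^2+O(B^{-1/2}).$$
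Therefore $\limsup_{B\to\infty}\|D_*\|^2\le\varphi^{-1}+O(\delta)$.

Append $B_*$ blocks of $N$ coordinates, padding $J$, $y$ and $\theta_0$ with zeros. For $b\le B$, let $\chi_b^*$ equal $1$ and $-1$ on alternate periods of length $N_0$. For $b>B$, let $\chi_b^*=\mathbf1$. Let $J_*$ send the $b$th coordinate vector of $\mathbb R^{B+B_*}$ to $N^{-1/2}\chi_b^*$ in block $b$. It is an isometry, and $J_*'J=0$. Set
$$X=I+J(R-I)J'+J_*(R_*-I)J_*',\qquad\varepsilon=\eta\sqrt N\,J_*D_*'\mathbf1.$$
The triangular structure, eigenvalue bound and column norms are as before, and still $X\theta_0=y$. Every entry of $X'\varepsilon=\eta\sqrt N\,J_*\mathbf1$ is $\pm\eta$. By the choice of $v$, $\varepsilon$ equals $1$ on all appended coordinates.

Consider first the outcome $y$. Since $\chi_b^*$ has bounded partial sums for $b\le B$, the new term in $X$ changes each $\langle x_j,Q_Sy\rangle$ by $O(1/N)$. So the first $BN$ steps remain greedy for large $N$.

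Consider next the outcome $\varepsilon$, after those $BN$ steps. Gains in the current block equal $1$. The calculation (11) applies with $\lambda=1$, $\kappa=\kappa_*$ and no error term. Its value $f\psi_l+(1-f)\psi_{l-1}$ lies in $(0,1)$, so later blocks have strictly smaller gains.

Remove ties and normalize as before, applying the diagonal matrix to $\varepsilon$ as well. Use the outcome $My+\varepsilon$ with $M$ large. By continuity, its first $BN$ selections are those for $y$, after which $y$ contributes nothing to the residual. With $t$ slightly below $1$, Algorithm 1 selects all $(B+B_*)N$ covariates.

Up to arbitrarily small errors, these examples have
$$\lambda_{\min}(X'X)\ge\varphi,\qquad\|X'\varepsilon\|_\infty^2/t\le\rho\varphi,\qquad\hat s/s_0\ge C(\varphi)/(1-\rho).$$
To absorb the errors, run the construction at nearby parameters with $\varphi<\tilde\varphi<\tilde\rho$ and $\tilde\rho\tilde\varphi<\rho\varphi$. This proves the lower bound in the second statement, and Theorem 2 gives equality under (1). The third statement follows by letting $\rho\uparrow1$, because $\mathsf R$ is nondecreasing in $\rho$. ∎

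### A.5. Proof of Theorem 6

Let $n$ run through powers of two, and let $h_1,\dots,h_p$ be distinct columns of a Hadamard matrix. They have entries $\pm1$ and are orthonormal in the sample inner product, which is used throughout. Put $K=K_n=\lfloor\sqrt{\log n}\rfloor$ and $\delta=1/K$. Define
$$x_1=h_1,\qquad x_j=h_j+\delta h_1\ \ (j\ge2),\qquad y=\frac{t_\alpha}{2\sqrt n}\,x_1+\varepsilon,\qquad\varepsilon\sim N(0,I).$$
Here $t_\alpha^2\sim2\log n$, and the $Z_j=\sqrt n\langle h_j,\varepsilon\rangle$ are independent standard normals. The following hold with probability tending to one.

1. $\max_j|Z_j|\le t_\alpha$ and $|Z_1|\le t_\alpha/10$.
2. At least $K$ indices $j\ge2$ have $Z_j\ge(1-\delta/10)t_\alpha$.
3. $\max_{j,l}\big|\mathbb E_n[\varepsilon_i^2h_{ij}h_{il}]-\mathbf1_{j=l}\big|=O(\sqrt{\log n/n})$.

The first follows from a union bound, and the third from Bernstein's inequality. For the second, use $1-\Phi(x-a)\ge(1-\Phi(x))e^{ax-a^2/2}$ for $a\ge0$. The count is binomial with mean at least $\frac12\alpha\exp(0.09\,\delta t_\alpha^2)$, which is of larger order than $K$.

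*Regularity.* The $K$-sparse eigenvalues of $G$ are $1+O(\delta\sqrt K)=1+o(1)$. Its off-diagonal entries are at most $\delta$, so the required regression coefficients have $\ell_1$ norm $O(\delta K)=O(1)$. By the third property,
$$\mathbb E_n[\varepsilon_i^2f_i^2]=\big(1+O(K\sqrt{\log n/n})\big)\,\mathbb E_n[f_i^2]\tag{12}$$
uniformly over $f$ in the span of any $K+1$ of the $h_j$. Thus all the assumptions of Section 4.2 hold.

*The statistics.* Let $|S|<K$ and $f=Q_Sx_j$, and let $\hat\varepsilon$ be the residual from the regression on $S\cup\{j\}$. Then
$$W_{jS}^2=-n\Delta_j\ell(S)\,\frac{\mathbb E_n[f_i^2]}{\mathbb E_n[\hat\varepsilon_i^2f_i^2]}.$$
The vector $\hat\varepsilon-\varepsilon$ lies in the span of at most $K+1$ of the $h_l$, and has norm $O(\sqrt{K\log n/n})$ by the first property. Its entries are therefore $O(K\sqrt{\log n/n})$. Together with (12), this gives, uniformly,
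$$W_{jS}=(1+o(\delta))\big(-n\Delta_j\ell(S)\big)^{1/2}.$$

*The path.* Suppose $1\notin S$ and $k=|S|\le K/10$. The normal equations give
$$r_1:=\sqrt n\,\langle h_1,Q_Sy\rangle=\frac{t_\alpha/2+Z_1-\delta\sum_{j\in S}Z_j}{1+k\delta^2},\qquad\|Q_Sx_1\|^2=\frac1{1+k\delta^2}.$$
The numerator of $r_1$ lies between $0.3t_\alpha$ and $0.7t_\alpha$. So for large $n$, $W_{1S}<t_\alpha$ and $r_1\ge t_\alpha/4$. By the second property, some $j\notin S\cup\{1\}$ has
$$\big(-n\Delta_j\ell(S)\big)^{1/2}\ge\frac{Z_j+\delta r_1}{\sqrt{1+\delta^2}}\ge(1+\delta/10)\,t_\alpha.$$
Its test rejects, so the algorithm continues and selects a covariate other than $1$.

By induction, there are at least $K/10$ steps, each reducing $\ell$ by at least $(1-o(1))t_\alpha^2/n$. Hence $\|X\hat\theta\|^2\ge(1-o(1))Kt_\alpha^2/(10n)$, while $\|X\theta_0\|^2=t_\alpha^2/(4n)$. The triangle inequality completes the proof. ∎

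## References

Axiotis, K. and Sviridenko, M. (2021). Sparse convex optimization via adaptively regularized hard thresholding. *Journal of Machine Learning Research* 22. arXiv:2006.14571.

Cohen, A., Dahmen, W. and DeVore, R. (2017). Orthogonal matching pursuit under the restricted isometry property. *Constructive Approximation* 45. arXiv:1506.04779.

Das, A. and Kempe, D. (2011). Submodular meets spectral: greedy algorithms for subset selection, sparse approximation and dictionary selection. *International Conference on Machine Learning*.

Kozbur, D. (2020). Analysis of testing-based forward model selection. *Econometrica* 88, 2147–2173. arXiv:1512.02666.

Lin, H., Mirrokni, V. and Woodruff, D. P. (2026). The condition-number barrier in sparse least squares. arXiv:2608.02588.

Livshitz, E. and Temlyakov, V. (2014). Sparse approximation and recovery by greedy algorithms. *IEEE Transactions on Information Theory* 60. arXiv:1303.3595.

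Natarajan, B. K. (1995). Sparse approximate solutions to linear systems. *SIAM Journal on Computing* 24.

Shalev-Shwartz, S., Srebro, N. and Zhang, T. (2010). Trading accuracy for sparsity in optimization problems with sparsity constraints. *SIAM Journal on Optimization* 20.

Somani, R., Gupta, C., Jain, P. and Netrapalli, P. (2018). Support recovery for orthogonal matching pursuit: upper and lower bounds. *Advances in Neural Information Processing Systems* 31.

Wang, J. and Shim, B. (2016). Exact recovery of sparse signals via orthogonal matching pursuit: how many iterations do we need? *IEEE Transactions on Signal Processing* 64. arXiv:1211.4293.

White, H. (1980). A heteroskedasticity-consistent covariance matrix estimator and a direct test for heteroskedasticity. *Econometrica* 48.

Zhang, T. (2011). Sparse recovery with orthogonal matching pursuit under RIP. *IEEE Transactions on Information Theory* 57. arXiv:1005.2249.
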